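# A short proof of the SL(2,ℤ)-action on the centre of a factorisable ribbon quasi-Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farsad, Gainutdinov and Runkel computed Lyubashenko's projective $SL(2,\mathbb Z)$-action on the centre of a factorisable ribbon quasi-Hopf algebra, quoting the modular relations from Lyubashenko's theory. We give a short direct proof of both their formula and the relations. The formula comes from evaluating the definitions on the regular module. The two relations are two special cases of one convolution identity.

## 1. Known results and what is new

For Hopf algebras, the modular action on the centre is due to Lyubashenko and Majid [LM]. Direct algebraic proofs are given in [SZ, §4] and [LMSS, §3]. They use identities such as $(S\otimes S)(R)=R$, which do not hold for general quasi-Hopf algebras.

The quasi-Hopf case is the main theorem of [FGR, Theorem 8.1]. There the formula is obtained by computing the structure of a braided Hopf algebra $L$ and then evaluating four auxiliary maps. That it defines an action is deduced from three further results:

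- Lyubashenko's modular relations on $L$ [Ly1];
- the formula for the square of the antipode of $L$;
- the invertibility of the Radford map of $L$.

Berger, Gainutdinov and Runkel [BGR] shortened the formula, again starting from Lyubashenko's action. An independent proof of the relations, through a three-dimensional topological field theory, is given in [DGGPR].

**What is new** is a proof that uses none of these results. It needs no Hopf algebra axiom for $L$, no antipode of $L$, no Hopf-pairing identity, no uniqueness theorem for integrals and no Drinfeld twist. It rests on two elementary rules for an averaging operation, translation invariance and a Fubini rule. These give the identity (12) below, which depends on a central element $a$. Taking $a=1$ gives the relation for $\mathcal S^2$, and taking the ribbon element gives the relation for $(\mathcal{ST})^3$.

We also obtain a formula for $\mathcal S$ with two coassociators. The formula in [FGR] has six. The one in [BGR], which is written on $\alpha Z(A)$, has three. Section 6 recovers the other main result of [FGR], the list of structure maps of $L$.

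The ingredients have well-known ancestors. Lemma 1 is the argument of [Ly2, §3.3] and [Ke], and the coaction $\delta$ is Majid's [Ma]. Averaging is an algebraic form of a strand coloured by the integral [Ly2, DGGPR]. In that language Lemma 2 is the handle slide, and Step 2 of Section 5 is the killing property. The argument is modelled on the semisimple case [BK, §3.1] and on braided Fourier theory [LM, KM].

## 2. Definitions and statement

### Conventions

Let $(A,\Delta,\varepsilon,\Phi,S,\alpha,\beta,R,v)$ be a finite-dimensional ribbon quasi-Hopf algebra over a field $k$, with the conventions of [FGR]. Put
$$\Psi=\Phi^{-1},\qquad M=R_{21}R,\qquad \theta=v^{-1}.$$
We omit summation signs, writing $\Delta(a)=a'\otimes a''$ and $\Phi=\Phi_1\otimes\Phi_2\otimes\Phi_3$.

We work in the ribbon category of finite-dimensional left $A$-modules. We write $XY$ for $X\otimes Y$, $\mathbf 1$ for the trivial module, and $1$ or $1_X$ for identity maps. The associator $X(YU)\to(XY)U$ is the action of $\Phi$. By coherence we suppress it, except when evaluating on elements. The dual $X^*$ has
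$$(a\varphi)(x)=\varphi(S(a)x),\qquad \mathrm{ev}_X(\varphi\otimes x)=\varphi(\alpha x),\qquad \mathrm{coev}_X(1)=\textstyle\sum_i\beta x_i\otimes x^i .$$

The braiding is $c$, and $M_{X,Y}=c_{Y,X}c_{X,Y}$ is the action of $M$. The hexagon and ribbon axioms give
$$
\begin{aligned}
M_{XY,U}&=(1\otimes c_{U,Y})(M_{X,U}\otimes 1)(1\otimes c_{Y,U}),\\
M_{Y,XU}&=(c_{X,Y}\otimes 1)(1\otimes M_{Y,U})(c_{Y,X}\otimes 1),\\
\theta_{XY}&=M_{X,Y}(\theta_X\otimes\theta_Y).
\end{aligned}\tag{1}
$$

We identify the centre $Z$ of $A$ with the natural endomorphisms $(z_X)$ of the identity functor. We use the standard facts that $\varepsilon S=\varepsilon$ [Dr] and that $S^2$ is inner [AC]. Thus $\sigma=S|_Z$ is an involution of $Z$. It fixes $v$ by the ribbon axiom, and
$$\mathrm{ev}_X(z_{X^*}\otimes1)=\mathrm{ev}_X(1\otimes\sigma(z)_X).\tag{2}$$

### The coend

Let $L$ be the space $A^*$ with the action $(a\cdot\varphi)(b)=\varphi(S(a')ba'')$. The matrix coefficient maps
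$$\iota_X:X^*X\to L,\qquad \iota_X(\varphi\otimes x)(b)=\varphi(bx),$$
are module maps and are dinatural. For the regular module we have $\iota_A(\varphi\otimes1)=\varphi$, so $\iota_A$ is surjective.

**Lemma 1.** *Let $d_X:(X^*X)U\to V$ be module maps that are dinatural in $X$. There is a unique module map $d:LU\to V$ with $d(\iota_X\otimes1)=d_X$ for all $X$. It is given by $d(\varphi\otimes u)=d_A(\varphi\otimes1\otimes u)$.*

*Proof.* For $x\in X$, the module map $r:A\to X$, $a\mapsto ax$, satisfies $r^*\varphi=\iota_X(\varphi\otimes x)$. Dinaturality gives
$$d_A(r^*\varphi\otimes1\otimes u)=d_X(\varphi\otimes x\otimes u),$$
which is the required factorisation. Since $\iota_A\otimes1$ is a surjective module map, $d$ is unique and $A$-linear. ∎

So $L$ is the coend of $X^*X$. The same proof works for families that are dinatural in two variables. Lyubashenko's structure maps are defined by
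$$
\begin{aligned}
\varepsilon_L\,\iota_X&=\mathrm{ev}_X,\\
\Delta_L\,\iota_X&=(\iota_X\otimes\iota_X)(1\otimes\mathrm{coev}_X\otimes1),\\
\mu(\iota_Y\otimes\iota_X)&=\iota_{XY}(\gamma\otimes1_{XY})(1_{Y^*}\otimes c_{Y,X^*X}),\\
\omega(\iota_X\otimes\iota_Y)&=(\mathrm{ev}_X\otimes\mathrm{ev}_Y)(1\otimes M_{X,Y^*}\otimes1).
\end{aligned}\tag{3}
$$
Here $\gamma:Y^*X^*\to(XY)^*$ is determined by $\mathrm{ev}_{XY}(\gamma\otimes1)=\mathrm{ev}_Y(1\otimes\mathrm{ev}_X\otimes1)$.

By Lemma 1 and duality, there is a bijection
$$\psi:Z\to\mathrm{Hom}_A(L,\mathbf 1),\qquad \psi(z)\,\iota_X=\mathrm{ev}_X(1\otimes z_X).$$

### The theorem

The algebra $A$ is *factorisable* if $\omega$ induces an isomorphism $L\to L^*$. In that case a morphism $g:V\to L$ is determined by $\omega(g\otimes1_L)$.

A *normalised integral* is a module map $\Lambda:\mathbf 1\to L$ with
$$\mu(1_L\otimes\Lambda)=\Lambda\,\varepsilon_L,\qquad \omega(\Lambda\otimes\Lambda)=1.\tag{4}$$
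Write $\lambda=\Lambda(1)\in A^*$. As in [FGR, §5.1], the integral is part of the data defining the action. It is taken to be two-sided there, but we need only (4). For factorisable $A$ over an algebraically closed field such an integral always exists [KL, §5.2.3].

Lyubashenko's transformations of $Z$ are defined in [FGR, §5.1] by
$$\psi(\mathcal Sz)=\omega(\Lambda_z\otimes1_L),\qquad \mathcal Tz=\theta z,\qquad\text{where }\ \Lambda_z=(\psi(z)\otimes1_L)\Delta_L\Lambda.\tag{5}$$

To state the formulas, put
$$
\begin{aligned}
D&=(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\Phi)\,(1\otimes\Psi)\,(1\otimes\beta\otimes1\otimes1),\\
W&=(1\otimes\alpha\otimes1\otimes\alpha)(1\otimes\Psi)(1\otimes M\otimes1)(1\otimes\Phi)\,(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\Psi),\\
N&=\Phi\,(1\otimes M)\,\Psi,
\end{aligned}
$$
and
$$\hat\Delta(a\otimes b)=S(D_1)\,b\,D_2\,S(D_3)\,a\,D_4,\qquad \hat\omega=S(W_3)W_4\otimes S(W_1)W_2 .$$

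**Theorem.** *Let $A$ be factorisable, with a normalised integral $\Lambda$.*

**(a)** *For $z\in Z$,*
$$\mathcal Sz=\Psi_1\,\beta\,S(\Psi_2)\,\hat\omega_1\,\Psi_3\;\lambda\big(\hat\Delta(\hat\omega_2\otimes\alpha z)\big),\qquad \mathcal Tz=v^{-1}z .$$

**(b)** *More simply,*
$$\mathcal Sz=\lambda\big(z\,S(N_1)\,\alpha\,N_2\big)\,S(N_3).$$

**(c)** *The scalar $\kappa=\lambda(\alpha v^{-1})$ is nonzero, and*
$$\mathcal S^2=\sigma,\qquad \mathcal S^4=\mathrm{id},\qquad(\mathcal{ST})^3=\kappa\,\mathcal S^2 .$$
*Hence $\mathcal S$ and $\mathcal T$ define a projective representation of $SL(2,\mathbb Z)$ on $Z$.*

Part (a) is [FGR, Theorem 8.1]. Part (c) contains the assertion that [FGR] deduces from Lyubashenko's theorem.

## 3. Proof of (a)

Take $X=Y=A$ in the definitions of $\psi$, $\Delta_L$ and $\omega$, and evaluate on $\varphi\otimes1$ and $\chi\otimes 1$, where $\varphi,\chi\in A^*$. The elements $D$ and $W$ list the successive maps in (3), with the associators restored. We obtain
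$$
\begin{aligned}
\psi(z)(\varphi)&=\varphi(\alpha z),\\
(\Delta_L\varphi)(b\otimes a)&=\textstyle\sum_i\varphi\big(S(D_1)bD_2a_i\big)\,a^i\big(S(D_3)aD_4\big)=\varphi\big(\hat\Delta(a\otimes b)\big),\\
\omega(\varphi\otimes\chi)&=\varphi\big(S(W_1)W_2\big)\,\chi\big(S(W_3)W_4\big)=\varphi(\hat\omega_2)\,\chi(\hat\omega_1).
\end{aligned}\tag{6}
$$
Here $(a_i)$ and $(a^i)$ are dual bases, and $(\varphi\otimes\chi)(b\otimes a)=\varphi(b)\chi(a)$.

So $\Lambda_z(1)$ is the functional $a\mapsto\lambda(\hat\Delta(a\otimes\alpha z))$, and (5) reads
$$\alpha\cdot\mathcal Sz=\hat\omega_1\,\lambda\big(\hat\Delta(\hat\omega_2\otimes\alpha z)\big).$$
Apply the map $x\mapsto\Psi_1\beta S(\Psi_2)\,x\,\Psi_3$. By the axiom $\Psi_1\beta S(\Psi_2)\alpha\Psi_3=1$, it sends $\alpha y$ to $y$ for every central $y$. This gives the formula for $\mathcal S$. The formula for $\mathcal T$ is its definition. ∎

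## 4. Averaging, and the proof of (b)

Let $f_X:XU\to XV$ be module maps that are natural in $X$. By Lemma 1 there is a unique $\hat f:LU\to V$ with
$$\hat f(\iota_X\otimes1_U)=(\mathrm{ev}_X\otimes1_V)(1_{X^*}\otimes f_X).\tag{7}$$
Put $\delta_X=(1\otimes\iota_X)(\mathrm{coev}_X\otimes1):X\to XL$. By the zigzag identities, (7) is equivalent to
$$f_X=(1_X\otimes\hat f)(\delta_X\otimes1_U).\tag{8}$$

Define the *average* of $f$ by
$$\mathbb E_Xf_X=\hat f(\Lambda\otimes1_U):U\to V .$$
Uniqueness of $\hat f$ shows that factors not involving $X$ can be pulled out:
$$\mathbb E_X\big[(1_X\otimes g)f_X(1_X\otimes h)\big]=g\,(\mathbb E_Xf_X)\,h,\qquad \mathbb E_X[f_X\otimes1_Y]=(\mathbb E_Xf_X)\otimes1_Y.\tag{9}$$
In particular, averaging preserves naturality in any other variable.

For $z\in Z$, define a scalar $\ell(z)$ and a central element $F(z)$ by
$$\ell(z)=\mathbb E_Xz_X=\psi(z)\Lambda=\lambda(\alpha z),\qquad F(z)_Y=\mathbb E_X\big[M_{X,Y}(z_X\otimes1)\big].$$

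**Proof of (b).** A zigzag identity and dinaturality give
$$(\psi(z)\otimes1)\Delta_L\,\iota_X=\iota_X\big((z_X)^*\otimes1\big)=\iota_X(1\otimes z_X).\tag{10}$$
Let $f_X=M_{X,Y^*}(z_X\otimes1)$. Then, as maps $LY^*Y\to\mathbf 1$,
$$\omega\big([(\psi(z)\otimes1)\Delta_L]\otimes\iota_Y\big)=\mathrm{ev}_Y(\hat f\otimes1_Y).$$
Indeed, by (10), (3) and (7), the two sides agree after $\iota_X$ is inserted in the factor $L$. Inserting $\Lambda$ instead gives
$$\psi(\mathcal Sz)\,\iota_Y=\mathrm{ev}_Y\big(F(z)_{Y^*}\otimes1\big).$$
By (2), this says that
$$\mathcal S=\sigma F.\tag{11}$$
Finally, the formula in Lemma 1, with the associators restored, gives for $y\in Y$
$$F(z)\,y=(\mathrm{ev}_A\otimes1)\big(N\cdot(\lambda\otimes z\otimes y)\big)=\lambda\big(S(N_1)\alpha N_2z\big)\,N_3\,y .$$
Together with (11), this proves (b). ∎

We now prove the two rules for averages.

**Lemma 2 (invariance).** *If $f_X:XU\to XV$ is natural in $X$, then $\mathbb E_Xf_{XY}=1_Y\otimes\mathbb E_Xf_X$.*

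*Proof.* Put $g_X=f_{XY}$. As maps $Y^*YLU\to V$,
$$\hat f\big(\mu(\iota_Y\otimes1_L)\otimes1_U\big)=(\mathrm{ev}_Y\otimes1_V)(1_{Y^*}\otimes\hat g)(1_{Y^*}\otimes c_{Y,L}\otimes1_U).$$
Indeed, after $\iota_X$ is inserted in the factor $L$, (3) and (7) turn both sides into
$$(\mathrm{ev}_Y\otimes1)(1\otimes\mathrm{ev}_X\otimes1)(1_{Y^*X^*}\otimes f_{XY})(1\otimes c_{Y,X^*X}\otimes1).$$
Now insert $\Lambda$ instead. By (4) and $c_{Y,L}(1\otimes\Lambda)=\Lambda\otimes1$, we get
$$\mathrm{ev}_Y\otimes\mathbb E_Xf_X=(\mathrm{ev}_Y\otimes1_V)(1_{Y^*}\otimes\mathbb E_Xg_X).$$
The claim follows by duality. ∎

**Lemma 3 (Fubini).** *Let $f_{X,Y}:XYU\to XYV$ be natural in $X$ and $Y$, and put $f'_{Y,X}=(c_{X,Y}\otimes1)f_{X,Y}(c_{X,Y}^{-1}\otimes1)$. Then*
$$\mathbb E_Y\mathbb E_Xf_{X,Y}=\mathbb E_X\mathbb E_Yf'_{Y,X}.$$

*Proof.* By (8), $f_{X,Y}=(1_X\otimes h_Y)(\delta_X\otimes1)$ for a unique $h_Y:LYU\to YV$. By uniqueness, $h_Y$ is natural in $Y$. Applying (8) to $h_Y(c_{L,Y}^{-1}\otimes1_U)$ gives a map $G:LLU\to V$ with
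$$f_{X,Y}=(1_{XY}\otimes G)(1_X\otimes\delta_Y\otimes1_{LU})(1_X\otimes c_{L,Y}\otimes1_U)(\delta_X\otimes1_{YU}).$$
Naturality of the braiding with respect to $\delta_Y$ and $\delta_X$ gives
$$
\begin{aligned}
(c_{X,Y}\otimes1_L)(1_X\otimes\delta_Y)&=(1_Y\otimes c_{X,L}^{-1})(\delta_Y\otimes1_X)\,c_{X,Y},\\
(c_{X,Y}\otimes1_L)(1_X\otimes c_{L,Y})(\delta_X\otimes1_Y)&=(1_Y\otimes\delta_X)\,c_{X,Y}.
\end{aligned}
$$
Using these in turn, we find
$$f'_{Y,X}=(1_{YX}\otimes G)(1_Y\otimes c_{X,L}^{-1}\otimes1_{LU})(\delta_Y\otimes\delta_X\otimes1_U).$$
Since $\Lambda$ has source $\mathbf 1$, it passes through braidings. Therefore
$$
\begin{aligned}
\mathbb E_Xf_{X,Y}&=\big(1_Y\otimes G(1_L\otimes\Lambda\otimes1_U)\big)(\delta_Y\otimes1_U),\\
\mathbb E_Yf'_{Y,X}&=\big(1_X\otimes G(\Lambda\otimes1_L\otimes1_U)\big)(\delta_X\otimes1_U).
\end{aligned}
$$
Both have average $G(\Lambda\otimes\Lambda\otimes1_U)$. ∎

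## 5. Proof of (c)

**Step 1: a convolution identity.** For $a,z\in Z$,
$$\boxed{\,F\big(a\,F(z)\big)_U=\mathbb E_X\big[F(a)_{XU}\,(z_X\otimes1_U)\big].}\tag{12}$$
Indeed, by (9) the left side is
$$\mathbb E_Y\mathbb E_X\big[(1\otimes M_{Y,U})(M_{X,Y}\otimes1)(z_X\otimes a_Y\otimes1)\big].$$
By Lemma 3 and (1), this equals
$$\mathbb E_X\mathbb E_Y\big[M_{Y,XU}\,(a_Y\otimes z_X\otimes1)\big],$$
which is the right side.

**Step 2: the element $e=F(1)$ satisfies $be=\varepsilon(b)e$ for all $b\in A$.** By Lemma 2, (1) and (9),
$$1_Y\otimes e_U=\mathbb E_XM_{XY,U}=c_{U,Y}(e_U\otimes1_Y)c_{Y,U}=M_{Y,U}(1_Y\otimes e_U).$$
So the module $V=e\cdot A$ has trivial double braiding with every module. By (3),
$$\omega(\iota_V\otimes1_L)=\mathrm{ev}_V\otimes\varepsilon_L .$$
The same equation holds with $\mathbf 1$ in place of $V$. Put $\eta=\iota_{\mathbf 1}\,\mathrm{ev}_{\mathbf 1}^{-1}:\mathbf 1\to L$. Then $\iota_V$ and $\eta\,\mathrm{ev}_V$ have the same pairing with $L$, so factorisability gives $\iota_V=\eta\,\mathrm{ev}_V$.

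The image of $\eta$ is $k\varepsilon$. Thus every matrix coefficient of $V$ is a multiple of $\varepsilon$, which means that $A$ acts on $V$ through $\varepsilon$.

**Step 3: the case $a=1$.** Every morphism $p:XU\to\mathbf 1$ has the form $\mathrm{ev}_U(g\otimes1)$ with $g:X\to U^*$. So (2) gives $p(z_X\otimes1)=p(1\otimes\sigma(z)_U)$. By Step 2, $e_{XU}$ factors through a direct sum of copies of $\mathbf 1$. Hence
$$e_{XU}(z_X\otimes1)=e_{XU}(1\otimes\sigma(z)_U).$$
Now (12) with $a=1$, followed by Lemma 2, gives
$$F^2(z)_U=(\mathbb E_X\,e_{XU})\,\sigma(z)_U=\ell(e)\,\sigma(z)_U .$$

It remains to show that $\ell(e)=1$. Put $\bar e=\sigma(e)$, which equals $\mathcal S(1)$ by (11). By (10) we have $\Lambda_1=\Lambda$, so
$$\ell(\bar e)=\psi(\mathcal S(1))\Lambda=\omega(\Lambda\otimes\Lambda)=1 .$$
In particular $e\ne0$. Applying $S$ to Step 2 gives $b\bar e=\varepsilon(b)\bar e$ for all $b$. Hence $M_{X,Y}(\bar e_X\otimes1)=\bar e_X\otimes1$, and so $F(\bar e)=1$. Therefore
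$$e=F^2(\bar e)=\ell(e)\,e,$$
and $\ell(e)=1$.

We have shown $F^2=\sigma$. Together with (11) and $\sigma^2=\mathrm{id}$, this gives
$$\mathcal S=F^{-1},\qquad\mathcal S^2=\sigma,\qquad\mathcal S^4=\mathrm{id}.$$

**Step 4: the case $a=v$.** By (1) and Lemma 2,
$$F(\theta)_Y=\mathbb E_X\big[\theta_{XY}(1\otimes v_Y)\big]=\ell(\theta)\,v_Y=\kappa\,v_Y .$$
Since $F$ is invertible, $\kappa\neq0$. Applying $F$ again gives $F(v)=\kappa^{-1}\sigma(\theta)=\kappa^{-1}\theta$. So (12) with $a=v$, followed by (1), yields
$$F\big(vF(z)\big)_U=\kappa^{-1}\,\mathbb E_X\big[\theta_{XU}(z_X\otimes1)\big]=\kappa^{-1}F(\theta z)_U\,\theta_U .$$
That is, $F\mathcal T^{-1}F=\kappa^{-1}\mathcal TF\mathcal T$. Taking inverses,
$$\mathcal{STS}=\kappa\,\mathcal T^{-1}\mathcal S\,\mathcal T^{-1}.$$
Hence $(\mathcal{ST})^3=\mathcal{ST}(\mathcal{STS})\mathcal T=\kappa\,\mathcal S^2$.

Since $SL(2,\mathbb Z)=\langle s,t\mid s^4=1,\ (st)^3=s^2\rangle$, the theorem is proved. ∎

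## 6. Two complements

Neither is used in the proof above.

### The action on $\mathrm{Hom}_A(\mathbf 1,L)$

Lyubashenko's endomorphisms of $L$ can be written as
$$\mathfrak s=(\omega\otimes1)(1\otimes\Delta_L\Lambda),\qquad \mathfrak t\,\iota_X=\iota_X(1\otimes\theta_X).$$
By (5) and (10), we have $\mathfrak s\Lambda_z=\Lambda_{\mathcal Sz}$ and $\mathfrak t\Lambda_z=\Lambda_{\mathcal Tz}$.

The map $z\mapsto\Lambda_z$ is a bijection $Z\to\mathrm{Hom}_A(\mathbf 1,L)$. Indeed, its composite with the injective map $g\mapsto\omega(g\otimes1)$ is the bijection $\psi\mathcal S$. So the theorem also proves the modular relations on $\mathrm{Hom}_A(\mathbf 1,L)$, and the equivalence of the two representations.

### The remaining structure maps of $L$

The other main result of [FGR], Theorem 7.3, lists the structure maps of $L$ for a finite-dimensional quasi-triangular quasi-Hopf algebra. The formulas for $\Delta_L$ and $\omega$ are in (6), whose derivation used neither $v$, nor $\Lambda$, nor factorisability. The others follow by the same evaluation on $\varphi\otimes1$.

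*Counit and unit.* We have $\varepsilon_L(\varphi)=\varphi(\alpha)$. The unit is the map $\eta$ of Step 2, so $\eta(1)=\varepsilon(\alpha)^{-1}\varepsilon=\varepsilon(\beta)\,\varepsilon$.

*Antipode.* It is defined by $S_L\iota_X=\iota_{X^*}(\tilde u_X\otimes1)c_{X^*,X}$. Here $\tilde u_X:X\to X^{**}$ is the Drinfeld isomorphism for the reversed braiding. Let $\tilde u\in A$ be the element representing it, so that $\tilde u_X(x)(\varphi)=\varphi(\tilde ux)$. Since $c_{A^*,A}(\varphi\otimes1)=R_2\otimes R_1\varphi$, we get
$$S_L(\varphi)(a)=\varphi\big(S(aR_1)\,\tilde u\,R_2\big).$$

*Product.* Drinfeld's twist $\mathbf f\in A\otimes A$ is the element representing $\gamma$ [Dr]:
$$\gamma(\varphi\otimes\chi)(x\otimes y)=(\chi\otimes\varphi)\big(\mathbf f\cdot(x\otimes y)\big).$$
For $X=Y=A$, the map $1\otimes c_{Y,X^*X}:(Y^*Y)(X^*X)\to(Y^*X^*)(XY)$ in (3) sends $\varphi\otimes1\otimes\chi\otimes1$ to $B\cdot(\varphi\otimes\chi\otimes1\otimes1)$, where
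$$B=(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\Phi)\cdot(1\otimes\Psi)\cdot\big(\Psi_1\otimes\Delta(R_2\Psi_3)\otimes R_1\Psi_2\big).$$
Hence
$$\mu(\varphi\otimes\chi)(a)=(\chi\otimes\varphi)\Big(\big(S(B_2)\otimes S(B_1)\big)\,\mathbf f\,\Delta(a)\,(B_3\otimes B_4)\Big).$$
Expanding $B$ gives the expression in [FGR, Theorem 7.3].
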